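\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{{\mathbb A}}
\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\pone}{{\mathbb P}^1}
\newcommand{\gm}{{\mathbf G}_m}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathbf K}^{\mathrm{MW}}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\Hom}{\underline{\operatorname{Hom}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{remintro}[thmintro]{Remark}
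\numberwithin{equation}{section}

\begin{document}
\title{\bf Frobenius endomorphisms and the\\ $\aone$-homotopy classification of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify smooth projective complex toric varieties of every dimension up to $\aone$-weak equivalence. Two such varieties are equivalent if and only if some homotopy equivalence between their complex points commutes, up to rational homotopy, with the toric Frobenius. The same condition characterizes the continuous maps that come from the $\aone$-homotopy category. In particular, towers of split projective bundles are $\aone$-weakly equivalent as soon as they are homotopy equivalent.

The proof rests on a comparison between the motivic and classical homotopy groups of cell complexes, which holds with no hypothesis on the $\aone$-fundamental group.
\end{abstract}

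{\footnotesize\tableofcontents}

\section{Introduction}
Asok and Morel \cite{AM} proposed to classify $\aone$-connected smooth proper varieties up to $\aone$-weak equivalence, and did so for surfaces over an algebraically closed field. Asok \cite{Asok} then asked which invariants are needed in dimension three and above. Using scrolls, that is, projectivized sums of line bundles on projective spaces, he showed that the $\aone$-homotopy sheaves are not enough. Complete answers have since been found for particular families, such as $\pone$-bundles over ${\mathbb P}^2$ \cite{AKW}. In this paper we give one for all smooth projective toric varieties, a class that contains the scrolls.

A toric variety has, for each integer $N\geq1$, a \emph{Frobenius endomorphism} $\varphi_N$ extending the map $t\mapsto t^N$ of its torus. Fix an integer $\lambda\geq2$ and put $\varphi=\varphi_\lambda$. Call a continuous map $f:X(\C)\to Y(\C)$ of smooth projective toric varieties \emph{Frobenius compatible} if $f\varphi$ and $\varphi f$ become homotopic after composition with the rationalization $Y(\C)\to Y(\C)_\Q$.

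\begin{thmintro}[See Section \ref{s:class}]\label{main}
Let $X$ and $Y$ be smooth projective toric varieties over an algebraically closed subfield of $\C$.
\begin{itemize}
\item[i)] A continuous map $X(\C)\to Y(\C)$ is homotopic to the realization of a morphism in the $\aone$-homotopy category if and only if it is Frobenius compatible.
\item[ii)] The varieties $X$ and $Y$ are $\aone$-weakly equivalent if and only if there is a Frobenius compatible homotopy equivalence $X(\C)\to Y(\C)$.
\end{itemize}
\end{thmintro}

Thus the classification reduces to classical homotopy theory. For scrolls, and many other varieties, the condition on Frobenius is automatic.

\begin{corintro}\label{bott}
Suppose in addition that $\pi_{2j}(Y(\C))\otimes\Q=0$ for $2\leq j\leq\dim X$. This holds whenever $Y$ is an iterated projectivization of sums of line bundles. Then every continuous map $X(\C)\to Y(\C)$ is motivic up to homotopy, and $X$ and $Y$ are $\aone$-weakly equivalent if and only if $X(\C)$ and $Y(\C)$ are homotopy equivalent.
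\end{corintro}

The main difficulty is the $\aone$-fundamental group. For a toric variety it is in general an amalgamated free product \cite{Wendt}, so the theory of nilpotent motivic spaces \cite{AFH,ABHW} does not apply. We prove the following comparison theorem without any assumption on it. A \emph{cell complex} is a motivic space built from the spheres $S^d\wedge\gm^{\wedge q}$ with $1\leq d\leq q$; see Definition \ref{cell}.

\begin{thmintro}[See Theorem \ref{comparison}]\label{introcomp}
Let $Z$ be a cell complex over $\overline\Q$ and let $b\geq1$. The homotopy groups of the fiber of complex realization
\[
\Map_*(\gm^{\wedge b},Z)\longrightarrow\Omega^bZ(\C)
\]
are uniquely divisible in degrees $\geq b-1$.
\end{thmintro}

We also show that $\lambda^b$ is never an eigenvalue of Frobenius on these groups. On a cell of weight $b$ in the source, Frobenius acts by $\lambda^b$. So the obstructions to lifting an equivariant map vanish.

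\begin{remintro}
The closest earlier result is due to Asok, Bachmann and Hopkins \cite{ABHS}. They announce that topological vector bundles on even cellular affine varieties are uniquely algebraic, and that all classical maps of spheres have polynomial representatives. Their method combines a motivic Freudenthal theorem with the Bachmann--Hopkins resolution of the Wilson space hypothesis. For simply connected spaces, Theorem \ref{introcomp} is a comparison of the same kind, and we claim no priority in that case. Our proof uses neither of those inputs. It is an induction in the style of the EHP sequence, which reaches Levine's stable comparison theorem \cite{Levine} by way of Bachmann's theorem on affine Grassmannians \cite{Bachmann}.
\end{remintro}

\subsubsection*{Overview of sections}
Section \ref{s:groups} studies quotients and generators of non-abelian strongly $\aone$-invariant sheaves. Section \ref{s:spheres} applies this to extend the James splitting and the Hilton--Milnor theorem to spheres that are not simply connected. Section \ref{s:comp} proves the comparison theorem, and Section \ref{s:class} deduces the classification.

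\section{Some non-abelian $\aone$-algebraic topology}\label{s:groups}
In this section we show that quotients of strongly $\aone$-invariant sheaves of groups behave as expected. We then show that such a sheaf, if generated by maps from tori, is generated by them over every field.

\subsubsection*{Conventions and results of Morel}
We work over $k=\overline\Q\subset\C$ unless stated otherwise. A \emph{space} is a pointed motivic space, limits and colimits are homotopical, and $\bpi_i$ denotes $\aone$-homotopy sheaves. An \emph{invariant group} is a strongly $\aone$-invariant Nisnevich sheaf of groups. Sheaves are extended to limits of smooth schemes as usual. A \emph{torus map} is a morphism of sheaves over $k$ from some $\gm^r$, $r\geq0$; it need not be a homomorphism. Put
\[
S(d,q)=S^d\wedge\gm^{\wedge q},
\]
so that $\pone\simeq S(1,1)$ and $\A^c\setminus0\simeq S(c-1,c)$. We use the following facts, for which see \cite{Morel}.
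\begin{itemize}
\item[(M1)] A connected Nisnevich sheaf of spaces is $\aone$-local if and only if its homotopy sheaves are invariant groups. Abelian invariant groups are strictly $\aone$-invariant. Localization preserves connectivity and commutes with $\Omega$ on simply connected objects. The Hurewicz theorem holds.
\item[(M2)] A section of an invariant group $G$ is determined by its generic value. Kernels, and the sheaves $\Hom(A,G)$ and $\Hom_*(A,G)$, are invariant, since they are fundamental groups of spaces. We write $G_{-1}=\Hom_*(\gm,G)$.
\item[(M3)] If $Z$ is connected, so is $\Omega_{\gm}Z$, and $\bpi_i\Omega_{\gm}Z=(\bpi_iZ)_{-1}$. In particular, $G$-torsors on $\gm\times W$ are trivial for $W$ henselian local.
\item[(M4)] We have $\bpi_1S(1,2)=\K_2$, and $\bpi_dS(d,q)=\K_q$ for $d\geq2$, $q\geq1$. Moreover $\K_0(k)=\Z$, $\K_1(k)=k^*$, and $\K_n(k)=0$ for $n\geq2$, because $K_2(\overline\Q)=0$. Over $k$ one has $[t][t]=[t][-1]$ and $[s][t]=-[t][s]$.
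\end{itemize}
We also use that colimits are universal, and that motivic equivalences are stable under base change along maps of local objects \cite[Proposition 3.15]{Hoyois}.

\subsubsection*{Quotients and geometric realization}
The first lemma is the henselian form of the presentation lemma of Quillen and Gabber.

\begin{lem}\label{patch}
Let $R$ be the henselization of a smooth variety at a point, let $t$ be a regular parameter, and let $D=V(f)$ be a divisor in $\Spec R$. There are a henselian local scheme $W$ and a map $\Spec R\to\aone_W$, with coordinate $t$, such that $D$ embeds as a closed subscheme of $\aone_W$ that is finite over $W$ and misses $t=1$, and $\Spec R$ is a limit of Nisnevich neighborhoods of $D$. For every invariant group $G$,
\[
G(R[1/f])=G(\aone_W\setminus D)\cdot G(R).
\]
\end{lem}
\begin{proof}
Write $R$ as a ring of algebraic power series in $x_1,\dots,x_{n-1},t$. After a substitution $x_i\mapsto x_i+c_it$ we have $f(0,t)\neq0$, and Weierstrass preparation gives the first claim. An element of $G(R[1/f])$ patches a $G$-torsor on $\aone_W$. This torsor is trivial, which gives the factorization.
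\end{proof}

The last assertion of the next result was stated by Choudhury and Hogadi \cite{ChH}, but their proof has a gap \cite{ABHW}.

\begin{prop}\label{quotient}
Let $P\subset G$ be invariant groups. The sheaf $Q=G/P$ is $\aone$-invariant, and its sections are determined by their generic values. If $P$ is normal, then $Q$ is an invariant group.
\end{prop}
\begin{proof}
The sheaf $Q$ is the fiber of $BP\to BG$, so it is $\aone$-invariant. Suppose $g\in G(R)$ lies in $P(R[1/f])$. By Lemma \ref{patch}, $g=hp$ with $h\in P(\aone_W\setminus D)$ and $p\in P(R)$. Then $h$ and $gp^{-1}$ patch to a section of $G$ on $\aone_W$. So $h$ is constant, equal to its value at $t=1$, and $g\in P(R)$. This proves the claim about generic values. Now let $P$ be normal.

\emph{Step 1. Sections of $Q$ extend across closed sets $Y$ of codimension $\geq2$.} We may work on $\Spec R$. Lift a section $\sigma$ generically to $g\in G(R[1/f])$, with $Y\subset D$, and factor $g=hg_0$ by Lemma \ref{patch}. Then $h$ and $\sigma g_0^{-1}$ patch to a section of $Q$ on $\aone_W\setminus Y$. Since $Y$ misses the generic fiber over $W$, this section is constant, equal to its value at $t=1$. Hence $\sigma$ extends.

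\emph{Step 2. $Q$-torsors on $\aone_O$ are trivial if $O$ is a field or a henselian discrete valuation ring.} Over a field, a torsor is given by finitely many elements of $Q$ over henselian discretely valued fields. These lift to $G$, so the torsor lifts to $G$ and is trivial.

Let $O$ be a valuation ring with residue field $\kappa$, and put $L=\aone_\kappa$. A torsor on $\aone_O$ is trivial on the generic fiber. By patching, it comes from a torsor on $\aone_L$ trivialized on $j:\gm\times L\to\aone_L$, that is, from a global section of $j_*Q/Q$. Let $R$ be the henselization of $\aone_L$ at a point of the zero section $t=0$. Patching gives a unique factorization
\[
G(R[1/t])=G_{-1}(R/t)\cdot G(R),
\]
and likewise for $P$. A $P$-torsor on $R[1/t]$ is generically trivial, so by Lemma \ref{patch} it comes from $\gm\times W$; by (M3) it is trivial. Thus $G(R[1/t])\to Q(R[1/t])$ is onto, and $j_*Q/Q$ is the sheaf $G_{-1}/P_{-1}$ on $L$. Since $H^1(L,P_{-1})$ is trivial, our section lifts to $G_{-1}(L)$. So the torsor is trivial.

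\emph{Step 3.} Let $E$ be a $Q$-torsor on $\aone_W$, with $W$ henselian local. By Step 2 it has a section $\sigma$ over the generic fiber, and we may arrange that $\sigma(0)$ extends over $W$. Over the henselization of $W$ at a point of codimension one, $E$ is trivial by Step 2. There $\sigma$ is constant, and hence regular. By Step 1, $\sigma$ is regular everywhere. Thus $BQ$ is $\aone$-local.
\end{proof}

\begin{cor}\label{realization}
The Nisnevich geometric realization of a simplicial connected space $Z_\bullet$ is $\aone$-local. Hence geometric realization preserves fiber sequences of connected spaces.
\end{cor}
\begin{proof}
By Proposition \ref{quotient}, the class of invariant groups is closed under kernels, images and quotients. Apply (M1) and the spectral sequence $\pi_s\bpi_t(Z_\bullet)\Rightarrow\bpi_{s+t}|Z_\bullet|$. The second claim now follows on stalks from the classical one.
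\end{proof}

\subsubsection*{Sheaves generated by tori}
\begin{lem}\label{special}
Let $G$ be an invariant group, and let $O$ be an essentially smooth henselian discrete valuation ring with coefficient field $\kappa$, uniformizer $t$ and fraction field $K$. There is a homomorphism $s:G(K)\to G(\gm\times\Spec\kappa)$ with kernel $G^+=\ker(G(O)\to G(\kappa))$, such that $s(c(t))$ is the reduction $\bar c$ for every $c\in G(\gm\times\Spec O)$.
\end{lem}
\begin{proof}
By patching, every element of $G(K)$ has the form $c(t)$. Moreover $G(\gm\times\Spec\kappa)\cap G^+=1$, by $\aone$-invariance. So it suffices to prove that $c(t)\in\bar c(t)G^+$.

Spread $c$ out to $\gm\times V$, where $t:V\to\aone_\kappa$ is a Nisnevich neighborhood of $0$. The surface $V'=\{(v,x,y):t(v)=xy\}$ is a Nisnevich neighborhood of both axes in $\A^2_\kappa$. Patching along $y=0$ gives $c(y,v)=h(y)g$, with $h\in G(\aone\times\gm)=G(\gm)$ over $\kappa$ and $g\in G(V')$. The section $g$ is constant on the axes, so we may assume it is $1$ there. Setting $x=0$ gives $h=\bar c$. Setting $x=1$ gives the claim.
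\end{proof}

The next proof uses the induction on degrees from the Milnor--Tate computation of the $K$-theory of a rational function field \cite{Milnor}.

\begin{prop}\label{generation}
Let $\psi_i:T_i\to G$ be torus maps into an invariant group. For a field $F$, let $P(F)\subset G(F)$ be the subgroup generated by their values.
\begin{itemize}
\item[i)] The sections of $G$ whose generic values lie in these subgroups form an invariant group $P$.
\item[ii)] For a torus $T$, the group $P(T)$ is generated by the composites $\psi_i\circ m$, where $m:T\to T_i$ is a morphism of $k$-schemes.
\end{itemize}
\end{prop}
\begin{proof}
Write a point of $T_i(K)$ as $ut^a$, with $u\in T_i(O)$ and $a$ a cocharacter. Lemma \ref{special} gives
\begin{equation}\label{sformula}
s(\psi_i(ut^a))=\psi_i(\bar ut^a).
\end{equation}
So an element of $P(K)\cap G(O)$ reduces to an element of $P(\kappa)$. Specializing along a regular system of parameters shows that $P$ is a subpresheaf of $G$. It is then a Nisnevich sheaf, and sections of $G/P$ are determined by their generic values.

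We claim that $P$-torsors on $\aone_F$ are trivial. Such a torsor is given by classes in $P(K_x)/P(O_x)$ at finitely many closed points $x$, where $O_x$ is the henselian local ring. Choose $x$ of maximal degree, and let $t$ be its monic equation. Represent its class by a word in elements $\psi_i(ut^a)$. Replace each coordinate of each $u$ by a polynomial of degree less than $\deg x$ with the same residue. By \eqref{sformula} this does not change the class. The new word is a rational section of $P$ on $\aone_F$, and it is regular at all other points of degree $\geq\deg x$. Changing the generic trivialization by it removes $x$ and introduces only points of smaller degree. The claim follows by induction.

Therefore every section of $G/P$ on $\aone_F$ lifts to $G$ and is constant. By the statement about generic values, $G/P$ is $\aone$-invariant. The fiber sequence $G/P\to BP\to BG$ now shows that $BP$ is $\aone$-local \cite[Lemma 2.2.10]{AWW}. This proves (i).

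For (ii), write $T=T'\times\gm$, and apply $s$ to $g\in P(T)$ at $t=0$, with $\kappa=k(T')$. Since $s(g)=g$, formula \eqref{sformula} expresses the generic value of $g:T'\to\Hom(\gm,G)$ as a word in values of the torus maps $u\mapsto(t\mapsto\psi_i(ut^a))$. Conclude by induction on $\dim T$.
\end{proof}

We say that the $\psi_i$ \emph{generate} $G$ if no proper invariant subgroup contains their images. In that case $P=G$. In particular, every point of $G$ over a field is a value of a torus map.

\begin{lem}\label{symbols}
Let $\psi:\gm^{\wedge w}\to G$ be a pointed map to an invariant group, with $w\geq2$.
\begin{itemize}
\item[i)] Exchanging two variables inverts $\psi$. We have $\psi(t,t,\dots)=\psi(t,-1,\dots)$, and $\psi$ becomes trivial when two variables are given values in $k^*$.
\item[ii)] If $T$ is a torus of dimension $\leq w-2$, then $\psi\circ m=1$ for every morphism $m:T\to\gm^w$.
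\end{itemize}
\end{lem}
\begin{proof}
As a function of any two variables, $\psi$ takes values in an invariant group by (M2). So it factors through $\bpi_1S(1,2)=\K_2$, and (i) follows from (M4).

For (ii), note that
\[
\psi(uv,\dots)=\psi(u,\dots)\,\psi(v,\dots)\,\psi'(u,v,\dots),
\]
where $\psi'$ is pointed in each of its $w+1$ variables. Also $\psi(u^{-1},\dots)$ is pointed in $u$. Expanding the monomials that define $m$, we reduce to the case where each argument is a constant or a coordinate of $T$. Repeated coordinates may be replaced by $-1$. At least two arguments are then constant.
\end{proof}

Applied to $\Hom(T',G)$, the lemma also covers maps $\psi$ depending on a parameter in a torus $T'$. The groups in the next lemma are also studied in the preprint \cite{Spheres}; we need only a simple bound.

\begin{lem}\label{classthree}
For $q\geq2$, the group $\Gamma=\bpi_1S(1,q)$ is nilpotent of class at most $3$.
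\end{lem}
\begin{proof}
Let $x:\gm^{\wedge q}\to\Gamma$ be the generator. Put $x_i=x(u_i)$ for independent variables $u_1,\dots,u_4\in\gm^q$. Elements of the normal closure of $x_i$ in $\langle x_1,\dots,x_4\rangle$ are pointed in each coordinate of $u_i$. The commutator of two of them therefore has two repeated variables, and it is trivial by Lemma \ref{symbols}(i). So any $n$ of the $x_i$ generate a group of class $\leq n$. Commutators in distinct $x_i$ thus obey the identities of a Lie ring, which we write additively. Exchanging two of the $x_i$ occurring in such a commutator multiplies it by $(-1)^q$.

The Jacobi identity gives $3[[x_1,x_2],x_3]=0$, so $c=[[[x_1,x_2],x_3],x_4]$ satisfies $3c=0$. If $q$ is even, then $2[x_1,x_2]=0$, so $2c=0$. If $q$ is odd, then $2c=[[x_1,x_2],[x_3,x_4]]$, and this element equals its own negative. In both cases $c=0$. Now apply Proposition \ref{generation}.
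\end{proof}

\section{Loop spaces of spheres and their wedges}\label{s:spheres}
In this section we decompose three kinds of loop spaces. The first two results are classical for simply connected spheres \cite{Whitehead}. Their finite stages hold for all motivic spaces \cite{DH}, so the issue is convergence. The third result is an analog of the James construction for $\gm$-loops.

\subsubsection*{The James splitting}
Write $JA$ for the free monoid on a space $A$. There is a natural equivalence $\Sigma JA\simeq\bigvee_{n\geq1}\Sigma A^{\wedge n}$. If $A$ is connected, then $JA\simeq\Omega\Sigma A$ by (M1).

\begin{prop}\label{james}
If $A$ is a wedge of spheres $S(0,q)$ with $q\geq1$, then $\Sigma JA\to\Sigma\Omega\Sigma A$ is an equivalence.
\end{prop}
\begin{proof}
Put $G=\Omega\Sigma A$, and let $M$ be $JA$ or $G$. The projection and the action $A\times M\to M$ have contractible pushout. For $JA$ this pushout is a tree, and for $G$ it is the total space of the path fibration of $\Sigma A$. Comparing cofibers gives $\Sigma M\simeq\Sigma A\vee\Sigma(A\wedge M)$, as in \cite{DH}. By iteration we obtain splittings, compatible with $JA\to G$,
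\[
\Sigma M\simeq V_n\vee\Sigma(A^{\wedge n}\wedge M),\qquad V_n=\bigvee_{j=1}^n\Sigma A^{\wedge j}.
\]

Every point of $\bpi_0M$ over a field is a value of a torus map. So $\bpi_1$ of the second summand is generated by torus maps that are pointed in at least $n$ variables. By Proposition \ref{generation}(ii) and Lemma \ref{symbols}(ii), a torus map $T\to\bpi_1\Sigma M$ lands in $\bpi_1V_n$ once $n\geq\dim T+2$. The map $\colim_n\bpi_1V_n\to\bpi_1\Sigma M$ is thus injective, and it is onto over fields. By Proposition \ref{quotient} it is an isomorphism. Hence $\bpi_1\Sigma JA\cong\bpi_1\Sigma G$.

Next consider the map $E=\Sigma^\infty_+JA\to R=\Sigma^\infty_+G$ of ring objects in $S^1$-spectra. By the preceding paragraph and the Hurewicz theorem, it is an isomorphism on $\bpi_0$. The map from the two-sided bar construction $B(G,JA,G)$ to $G$ is a base change of the motivic equivalence $BJA\to BG$ along a map of local objects. So $R\otimes_ER\simeq R$, and the cofiber $C$ of $E\to R$ satisfies $R\otimes_EC=0$. The lowest non-zero homotopy sheaf of $C$ would survive in $R\otimes_EC$. Therefore $C=0$.

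Finally, let $Z$ be a connected space with universal cover $\tilde Z$. There is a fiber sequence $\Omega Z\to\bpi_1Z\to\tilde Z$. The sheaf $\bpi_1Z$ is local for the map $JA\to G$, by the isomorphism on $\bpi_1$. So is $\tilde Z$, by the stable equivalence and its Postnikov tower. Hence $\Omega Z$ is local for this map, which proves the result.
\end{proof}

By universality of colimits, the fiber of $\Sigma A\vee\Sigma B\to\Sigma A$ is $\Sigma B\wedge(\Omega\Sigma A)_+$. For $A$ as in the proposition, we obtain a split fiber sequence
\begin{equation}\label{elim}
\bigvee_{n\geq0}\Sigma B\wedge A^{\wedge n}\longrightarrow\Sigma A\vee\Sigma B\longrightarrow\Sigma A.
\end{equation}
Its maps are defined for all spaces $A$ and $B$, and are natural in them. Since $A(\C)$ is connected, its complex points also form a fiber sequence.

\subsubsection*{The Hilton--Milnor theorem}
\begin{prop}\label{HM}
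Let $W=\Sigma a_1\vee\dots\vee\Sigma a_m$, where $a_i=S(d_i,q_i)$ with $d_i\geq0$ and $q_i\geq1$. There are an ordered family of words $\omega=i_1\cdots i_n$ and maps
\[
S_\omega=\Sigma a_{i_1}\wedge\dots\wedge a_{i_n}\longrightarrow W,
\]
natural in the $a_i$, that identify $\Omega W$ with the restricted product of the $\Omega S_\omega$. The same holds on complex points.
\end{prop}
\begin{proof}
If all $d_i>0$, apply the classical theorem to stalks and use (M1). This case extends to infinite wedges by filtered colimits. By \eqref{elim}, it remains to treat the case where all $d_i=0$.

We use Lazard elimination. Put $W_0=W$. Split off from $W_j$ a sphere $S_j$ of least weight, and let $W_{j+1}$ be the fiber of $W_j\to S_j$. By \eqref{elim}, $W_j$ is a wedge of spheres $S(1,w)$ with finitely many of each weight, and the least weight tends to infinity with $j$. We have $\Omega W_j\simeq\Omega S_j\times\Omega W_{j+1}$. We must show that the colimit $\Lambda$ of the projections $\Omega W_j\to\Omega W_{j+1}$ is contractible. On complex points the corresponding statement is clear by connectivity.

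A point of $\bpi_1W_j$ over a field is a value of a torus map from some $T$. For large $l$, the group $(\bpi_1W_l)(T)$ is trivial by Proposition \ref{generation}(ii) and Lemma \ref{symbols}(ii). Together with (M2), this shows that $\Lambda$ is connected.

By Proposition \ref{james}, $\Sigma^\infty\Omega W_j$ is a wedge of spheres $\gm^{\wedge w}$ whose least weight tends to infinity. The group of stable maps $\gm^{\wedge w}\to\gm^{\wedge w'}$ is $\K_{w'-w}(k)$, which vanishes for $w'\geq w+2$. So $\Sigma^\infty\Lambda=0$. Finally, $\bpi_1\Lambda=\colim\bpi_2W_j$ is abelian, and $\Lambda$ is contractible by the Hurewicz theorem.
\end{proof}

By naturality, collapsing $\Sigma a_i$ kills the map $S_\omega\to W$ if $i$ occurs in $\omega$, and preserves it otherwise.

\subsubsection*{The $\gm$-loop space of punctured affine space}
\begin{prop}\label{gmloops}
For $n\geq2$, the space $K_n=\Omega_{\gm}S(n,n+1)$ is obtained from $S(n,n)$ by attaching one cone on $S(nj-1,nj)$ for each $j\geq2$. The map $K_n(\C)\to\Omega S^{2n+1}$ is an equivalence.
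\end{prop}
\begin{proof}
Call an $S^1$-spectrum \emph{pure} if it has an exhaustive increasing filtration whose $c$-th quotient, $c\geq0$, is a finite sum of copies of $S(c,c)$. By connectivity, a map of pure spectra can be made to respect the filtrations. By (M4) it is given on the quotients by integer matrices, which are its matrices on Betti homology. So if it is split injective on Betti homology, its cofiber is pure.

By \cite[Theorem 15]{Bachmann}, $\Omega_{\gm}SL_n$ is equivalent to the ind-scheme of polynomial loops, and to the affine Grassmannian. In characteristic zero, $S^1$-spectra satisfy cdh descent \cite{Voevodsky}. As in \cite{ABHW}, we may therefore use the Schubert cells, which show that $R_n=\Sigma^\infty_+\Omega_{\gm}SL_n$ is pure. The polynomial loop group is homotopy equivalent to $\Omega SU(n)$ \cite{PS}, so the Betti homology of $R_n$ is the Pontryagin ring $H_n=H_*(\Omega SU(n))$. By Bott \cite{Bott}, $H_{n+1}=H_n[x]$ with $x$ of degree $2n$.

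Put $M_0=R_{n+1}$. Suppose $M_j$ is a pure $R_n$-module with homology $x^jH_n[x]$. Its bottom cell induces a map $R_n\wedge S(nj,nj)\to M_j$, which is split injective on homology. Let $M_{j+1}$ be the cofiber. The connectivity of $M_j$ tends to infinity, so $R_{n+1}$ is built from one free $R_n$-cell on each $S(nj,nj)$, $j\geq0$.

Apply $\Omega_{\gm}$ to the fiber sequence $\A^{n+1}\setminus0\to BSL_n\to BSL_{n+1}$. By (M3), $K_n$ is the homotopy quotient of $\Omega_{\gm}SL_{n+1}$ by $\Omega_{\gm}SL_n$. Thus $\Sigma^\infty_+K_n$ is pure, with one cell $S(nj,nj)$ for each $j\geq0$, and $K_n(\C)\to\Omega S^{2n+1}$ is a homology isomorphism. Since $K_n$ is simply connected, the relative Hurewicz theorem \cite[Theorem 4.2.1]{AFH} realizes these cells unstably, one at a time, starting from the unit $S(n,n)\to K_n$. In particular $K_n(\C)$ is simply connected, and the last assertion follows.
\end{proof}

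\section{Comparison with complex points}\label{s:comp}
In this section we define the groups that measure the failure of complex realization to be fully faithful. We reduce their study to the case of spheres, and treat spheres by induction on the stem.

\subsubsection*{Cell complexes and relative groups}
\begin{defn}\label{cell}
A \emph{cell complex} is a space obtained from a wedge of spheres $S(1,q)$, $q\geq1$, by successively attaching cones on spheres $S(d-1,q)$ with $2\leq d\leq q$. The \emph{types} of these cells are $(1,q)$ and $(d,q)$. A \emph{$\varphi$-cell complex} is built in the same way among spaces with an endomorphism $\varphi$, where $\varphi$ acts on spheres by $t\mapsto t^\lambda$ in each factor $\gm$.
\end{defn}

For example, $S(d,q)$ is a $\varphi$-cell complex if $1\leq d\leq q$. If $q\geq2$ as well, then $JS(d,q)$ is obtained from it by attaching $\varphi$-cells of types $(nd,nq)$, $n\geq2$. Indeed, $J_n\Sigma A$ is obtained from $J_{n-1}\Sigma A$ by attaching a cone on $\Sigma^{n-1}A^{\wedge n}$, naturally in $A$.

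Complex realization does not preserve fibers, so we carry the topological fibers along separately. A \emph{pair} $T=(Z,V)$ consists of a connected space $Z$, a simply connected pointed topological space $V$, and a map $Z(\C)\to V$. Fibers and geometric realizations of pairs are formed componentwise. A cell complex $Z$ is identified with the pair $(Z,Z(\C))$.

For $b\geq1$, let $F^b(T)$ be the fiber of $\Map_*(\gm^{\wedge b},Z)\to\Omega^bV$, and put
\[
R_i^b(T)=\begin{cases}\pi_iF^b(T)&\text{if }i\geq0,\\ \pi_{b+i+1}V&\text{if }i<0.\end{cases}
\]
We usually omit $b$. By (M3), $R_0$ is a quotient of the group $\pi_{b+1}V$. Also $R_i=0$ for $i\leq-b$.

A fiber sequence of pairs $T'\to T\to T''$ gives a long exact sequence of these groups, by splicing the homotopy sequences of the $F^b$ and of the $V$. To see that $R_1(T'')\to R_0(T')$ is a homomorphism, pull back $\Map_*(\gm^{\wedge b},Z)$ to $F^b(T'')$. The result has connected fiber over $F^b(T'')$ and maps to $\Omega^bV'$, and the connecting map is induced by this map on $\pi_1$.

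For $i\geq1$, an element of $R_i^b(T)$ is a map $S(i,b)\to Z$ together with a null-homotopy in $V$. So these groups are functorial in the cogroup $S(i,b)$. By Lemma \ref{symbols}(i), the commutator map of $S(1,b)$ is trivial for $b\geq2$. For $b=1$ it has order at most $2$, and triple commutators are trivial. Hence every $R_i^b$ is nilpotent, and its rationalization $(R_i^b)_\Q$ is a vector space. Rationalization is exact.

We consider two properties of a pair, the second for pairs with an endomorphism $\varphi$:
\begin{itemize}
\item[$(\mathrm D_i)$] $R_i$ is divisible and $R_{i-1}$ is torsion-free;
\item[$(\mathrm E_i)$] every element of $(R_i)_\Q$ is killed by a product of operators $\varphi-\lambda^w$, with $w\geq1$ and $w\neq b$.
\end{itemize}
Let $\mathrm P_i$ denote either one. Both pass to filtered colimits. For a fiber sequence $T'\to T\to T''$ we have
\begin{equation}\label{twothree}
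\mathrm P_i(T'),\ \mathrm P_i(T'')\Longrightarrow\mathrm P_i(T),\qquad
\mathrm P_{i-1}(T'),\ \mathrm P_i(T)\Longrightarrow\mathrm P_i(T'').
\end{equation}
For $\mathrm D$, this is the four lemma applied to $R_*\to(R_*)_\Q$. If $Z$ is obtained from $A$ by attaching cells with $d\geq2$, we write $\mathrm P_i(Z,A)$ for the property $\mathrm P_{i-1}$ of the fiber of $A\to Z$.

\subsubsection*{Reduction to spheres}
For a sphere $S(d,q)$, or a cell of type $(d,q)$, and a degree $i$, call $i-d$ the \emph{stem} and $i-d+q$ the \emph{level}. All spheres $S(d,q)$ considered as pairs satisfy $1\leq d\leq q$.

\begin{lem}\label{devissage}
Let $Z$ be obtained from a cell complex $A$ by attaching cells with $d\geq2$. Suppose that, in degree $i$, all the new cells have stem $\leq\sigma$ and level $\geq\tau$. If $\mathrm P$ holds for all spheres in all degrees of stem $\leq\sigma$ and level $\geq\tau$, then $\mathrm P_i(Z,A)$ holds. Likewise $\mathrm P_i(Z)$ holds if all cells of $Z$ satisfy the two bounds. For $\mathrm P=\mathrm E$ the cells are understood to be $\varphi$-cells.
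\end{lem}
\begin{proof}
We may assume that the complexes are finite. For a simplicial pair $T_\bullet$, let $T'_s$ be the fiber of the last face $T_{s+1}\to T_s$. This is a pair, since the face is split. Corollary \ref{realization} gives a fiber sequence
\begin{equation}\label{decalage}
|T'_\bullet|\longrightarrow T_0\longrightarrow|T_\bullet|.
\end{equation}
Let $N_s$ be the iterated fiber of the faces $d_1,\dots,d_s$ on $T_s$. Iterate \eqref{decalage} and use \eqref{twothree}; the process stops because $R_j=0$ for $j\leq-b$. We find:
\begin{itemize}
\item[$(*)$] $\mathrm P_i(|T_\bullet|)$ follows from the properties $\mathrm P_{i-s}(N_s)$ for $s\geq0$. Similarly, $\mathrm P_{i-1}(|T'_\bullet|)$ follows from those with $s\geq1$, and $\mathrm P_{i-2}(|T''_\bullet|)$ from those with $s\geq2$.
\end{itemize}

For wedges of spheres $U_1,\dots,U_r$, let $C(A;U_1,\dots,U_r)$ be the iterated fiber of the pair $A\vee U_1\vee\dots\vee U_r$ under the $r$ maps that collapse one $U_j$. Its groups $R_*$ are the common kernel of these maps.

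Suppose $Z$ is obtained from $A$ by attaching the cone on a wedge of spheres $U$. Then $Z$ is the realization of the bar construction $T_s=A\vee U^{\vee s}$. Its face $d_0$ is the attaching map, $d_s$ is a collapse, and the other faces are fold maps. Since $U$ is a suspension, the free group on $s$ letters $x_j$ acts through its automorphisms on $U^{\vee s}$. In the basis $x_1x_2^{-1},\dots,x_{s-1}x_s^{-1},x_s$, the faces $d_1,\dots,d_s$ become collapse maps. Hence $N_s=C(A;U,\dots,U)$, with $s$ copies of $U$. In the same way, $C(Z;U_1,\dots,U_r)$ is the realization of a simplicial pair with $N_s=C(A;U_1,\dots,U_r,U,\dots,U)$.

Now remove the cells one at a time. By $(*)$ and \eqref{twothree}, it is enough to prove $\mathrm P_{i-s}$ for $C(W;U_1,\dots,U_s)$. Here $W$ is the wedge of the cells of type $(1,q)$, and the $U_j$ are attaching spheres, possibly repeated. In the relative case, one of the $U_j$ belongs to a new cell.

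By Proposition \ref{HM}, each group $R_*$ of this pair is the restricted product of the $R_*(S_\omega)$, over the words $\omega$ involving every $U_j$. In degree one it is an iterated extension of these groups. A cell of type $(d,q)$ contributes the letter $S(d-2,q)$ if $d\geq2$, and $S(0,q)$ if $d=1$. At least $s$ letters of $\omega$ are of the first kind. So if $S_\omega=S(d',q')$, and $(d_0,q_0)$ is the type of any one letter, then
\[
d'+s\geq d_0,\qquad d'+s-q'\ \leq\ 1+\sum_{\text{letters}}(d-1-q)\ \leq\ d_0-q_0 .
\]
Thus $d'\leq q'$, and in degree $i-s$ the sphere $S_\omega$ has stem $\leq\sigma$ and level $\geq\tau$.
\end{proof}

\subsubsection*{The stable range}
\begin{lem}\label{stable}
Let $\mathbf 1$ be the $\pone$-stable sphere spectrum and $\mathbb S$ the classical one. Let $F$ be the fiber of the realization map $\operatorname{map}(S^{0,w},\mathbf 1)\to\mathbb S$. Then $\pi_s(F/\ell)=0$ for every prime $\ell$ and all $s\geq2w-1$.
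\end{lem}
\begin{proof}
Levine \cite{Levine} proves that $\pi_{s,0}(E/\ell)(k)\to\pi_s(E(\C)/\ell)$ is bijective for every effective spectrum $E$ and every $s$. Apply this to $S^{0,-w}\wedge f_w\mathbf 1$, where $f_w$ is the $w$-effective cover. We get $\pi_s(F/\ell)=\pi_{s+1}((\mathbf 1/f_w\mathbf 1)(\C)/\ell)$.

The spectrum $\mathbf 1/f_w\mathbf 1$ is built from the slices $s_q\mathbf 1$ with $0\leq q<w$. Each is a sum of motivic Eilenberg--Mac Lane spectra $\Sigma^{2q-j,q}HA$ with $j\geq0$ \cite{Levine}, \cite[Theorem 2.12]{RSO}. These realize to the classical spectra $\Sigma^{2q-j}HA$. So the mod $\ell$ homotopy in question vanishes in degrees $\geq2w$.
\end{proof}

\subsubsection*{The comparison theorem}
\begin{prop}\label{spheres}
Let $1\leq d\leq q$ and $b\geq1$. The sphere $S(d,q)$ satisfies $\mathrm D_i$ whenever its level $i-d+q$ is at least $b-1$. It satisfies $\mathrm E_i$ for every $i$.
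\end{prop}
\begin{proof}
We use induction on the stem $\sigma=i-d$. For $\mathrm D$ we treat all $b$ together, and for $\mathrm E$ we fix $b$. Write $S=S(d,q)$. If $\sigma<0$ and $i+b+1<d+q$, then $R_i(S)=R_{i-1}(S)=0$ by connectivity. This starts the induction: it applies for $\sigma\leq-2$ in the range of $\mathrm D$, and for $\sigma\leq-b-1$ in general. Assume the result for stems less than $\sigma$.

\emph{Step 1. Suspension.} Let $q\geq2$. Since $JS\simeq\Omega\Sigma S$, both motivically and on complex points, $R_i(JS)=R_{i+1}(\Sigma S)$. The cells of $JS$ outside $S$ have types $(nd,nq)$ with $n\geq2$. By Lemma \ref{devissage} and induction, $\mathrm P_i(JS,S)$ holds, and $\mathrm P_{i+1}(JS,S)$ holds if $d\geq2$. By \eqref{twothree},
\[
\mathrm P_i(S)\Longrightarrow\mathrm P_{i+1}(\Sigma S),\quad\text{and the converse holds if }d\geq2.
\]

\emph{Step 2. Property $\mathrm D$ for $d\geq2$.} By Step 1 we may assume $d=q=n$. Proposition \ref{gmloops} gives $R_i^b(K_n)=R_i^{b+1}(S(n,n+1))$. Together with Lemma \ref{devissage} and induction, it also gives $\mathrm D_{i+1}(K_n,S(n,n))$. So the claim for $S(n,n)$ at $(i,b)$ follows from the claim for $S(n,n+1)$ at $(i,b+1)$. By Step 1, this follows from the claim for $S(n+1,n+1)$ at $(i+1,b+1)$. The stem is unchanged.

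The cells attached in these two suspensions have $d\geq2n$. So, as $n$ grows, the groups $R_i$ and $R_{i-1}$ stabilize. Their limits are $\pi_sF$ and $\pi_{s-1}F$ in the notation of Lemma \ref{stable}, with $s=i+b-2n$ and $w=b-n$. Since $s-2w=i-b\geq-1$, that lemma gives $\mathrm D_i$.

\emph{Step 3. Property $\mathrm E$ for $d\geq2$.} By Step 1 it suffices to treat $S(q-1,q)=\A^q\setminus0$ for $q\geq2$. Asok, Fasel and Hopkins prove that this space is rationally $K(\Q(q),2q-1)$ \cite[\S5]{AFH}. So $\varphi$ acts by $\lambda^q$ on all its rational homotopy groups, motivic or classical. This proves $\mathrm E_i$ if $b\neq q$. If $b=q$, realization is a rational isomorphism $\Q\to\Q$ in a single degree, and $(R_*)_\Q=0$.

\emph{Step 4. The case $d=1$, $q\geq2$.} Let $W=\Sigma A$ be any wedge of spheres $S(1,q')$ with $q'\geq q$. Put $Z=J_2W$. This space is obtained by attaching a cone along the commutator map $U=\Sigma A\wedge A\to W$.

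By Proposition \ref{HM}, $\Sigma W$ decomposes into spheres with $d\geq2$. So Steps 2 and 3 and the induction give $\mathrm P_{i+1}(\Sigma W)$, that is, $\mathrm P_i(JW)$. The cells of $JW$ outside $Z$ have $d\geq3$, so $\mathrm P_{i+1}(JW,Z)$ holds by Lemma \ref{devissage}. Hence $\mathrm P_i(Z)$ holds.

Apply \eqref{decalage} twice to the bar construction $W\vee U^{\vee\bullet}$. We obtain fiber sequences of pairs
\begin{equation}\label{twoseq}
K\longrightarrow W\longrightarrow Z,\qquad K'\longrightarrow W_1\longrightarrow K,
\end{equation}
where $W_1$ is the fiber of $W\vee U\to W$. By \eqref{elim}, $W_1$ is again a wedge of spheres $S(1,q')$ with $q'\geq q$. By $(*)$, the property $\mathrm P_{i-1}(K')$ follows from the properties $\mathrm P_{i+1-s}(C(W;U,\dots,U))$ with $s\geq2$. These involve only stems less than $\sigma$, at levels higher than that of $S$. So $\mathrm P_{i-1}(K')$ holds.

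Over a field, $\bpi_1W_1$ is generated by conjugates of the generators of $\bpi_1U$, by Proposition \ref{generation}. So $W_1\to W$ carries it into the commutator subgroup of $\bpi_1W$. Perform the construction on $S$, and then again on the resulting $W_1$. This gives maps $W_2\to W_1\to S$. On $\bpi_1$ the composite lands in the second derived subgroup, which is trivial by Lemma \ref{classthree}. As $W_2$ is a wedge of spheres $S(1,q')$, \emph{the composite $W_2\to S$ is null}.

For $\mathrm E$, the sequences \eqref{twoseq} show that the cokernel of $R_i(W_1)_\Q\to R_i(W)_\Q$ has only the permitted eigenvalues. Applying this twice proves $\mathrm E_i(S)$.

For $\mathrm D$, we argue in two passes. In each of the exact sequences
\begin{gather*}
R_i(Z)\to R_{i-1}(K)\to R_{i-1}(W)\to R_{i-1}(Z),\\
R_{i-1}(K')\to R_{i-1}(W_1)\to R_{i-1}(K)\to R_{i-2}(K'),
\end{gather*}
the first group is divisible and the last is torsion-free. So each middle map is onto on torsion elements. Applying this to $W_2\to W_1\to S$ shows that $R_{i-1}(S)$ is torsion-free. The same holds for every $S(1,q')$ with $q'\geq q$. By Proposition \ref{HM} it holds for every $W$ as above, and then also for $K$.

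Now let $y\in R_i(W)_\Q$. Its image in $R_i(Z)_\Q$ comes from some $z\in R_i(Z)$. The boundary of $z$ in $R_{i-1}(K)$ is torsion, hence trivial. So, up to an element of $R_i(W)$, the element $y$ comes from $R_i(K)_\Q$. Repeat the argument with the second sequence in \eqref{twoseq}, using that $R_{i-1}(K')$ is divisible and $R_{i-1}(W_1)$ is torsion-free. We find that $y$ is the product of an element from $R_i(W)$ and one from $R_i(W_1)_\Q$. Applying this to $W_2\to W_1\to S$ shows that $R_i(S)\to R_i(S)_\Q$ is onto. This proves $\mathrm D_i(S)$.

\emph{Step 5. The case $d=q=1$.} Use the fiber sequence of pairs $S(1,2)\to\pone\to B\gm$. The groups $R^1_*(B\gm)$ vanish. For $b\geq2$ the only non-zero group is $R^b_{1-b}(B\gm)=\Z$, on which $\varphi$ acts by $\lambda$. So $B\gm$ has the required properties, and \eqref{twothree} completes the induction.
\end{proof}

\begin{thm}\label{comparison}
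Let $Z$ be a cell complex and $b\geq1$. Then $R_i^b(Z)$ is a $\Q$-vector space for $i\geq b-1$, and $R_{b-2}^b(Z)$ is torsion-free. If $Z$ is a $\varphi$-cell complex, then $\varphi$ and $\varphi-\lambda^b$ are invertible on $R_i^b(Z)$ for $i\geq b-1$.
\end{thm}
\begin{proof}
In degree $i$, every cell has level at least $i$. By Lemma \ref{devissage} and Proposition \ref{spheres}, $Z$ satisfies $\mathrm D_i$ for $i\geq b-1$. In the second case it also satisfies $\mathrm E_i$.
\end{proof}

\section{Classification: toric varieties and their Frobenius}\label{s:class}
In this section we prove Theorem \ref{main}. Sufficiency of the Frobenius condition comes from Theorem \ref{comparison}, and necessity comes from Hodge theory. All toric varieties are smooth and projective, and are pointed by the identity of the torus. They are $\aone$-connected, and their complex points are simply connected, so base points play no role in the statement.

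\subsubsection*{Cells and rationalization}
\begin{lem}\label{toriccells}
A toric variety $X$ is a finite $\varphi$-cell complex with cells of types $(c,c)$, for every choice of $\lambda$.
\end{lem}
\begin{proof}
Order the maximal cones as in \cite[\S5.2]{Fulton}, and let $X_j$ be the union of the first $j$ affine charts. The $j$-th chart is $\A^n$, and for $j\geq2$ it meets $X_{j-1}$ in $(\A^c\setminus0)\times\A^{n-c}$ for some $c\geq1$. So $X_j$ is obtained from $X_{j-1}$ by attaching a cone on $\A^c\setminus0\simeq S(c-1,c)$, compatibly with every $\varphi_N$. If $c=1$, the attaching map factors equivariantly through the contractible space $X_1$. Such cells may therefore be placed first, as wedge summands.
\end{proof}

Let $X_\Q$ be the colimit of the sequence of maps $\varphi_2,\varphi_3,\varphi_4,\dots$ from $X$ to itself. It inherits the endomorphism $\varphi$. Since $\varphi_N$ acts on $H_{2c}(X(\C))$ by $N^c$, the space $X_\Q(\C)$ is the rationalization of $X(\C)$.

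For spaces with an endomorphism, let $\Map_*^\varphi$ be the homotopy equalizer of pre- and postcomposition with $\varphi$ on $\Map_*$. This is the mapping space in the $\infty$-category of spaces with an endomorphism.

\begin{prop}\label{square}
Let $X$ and $Y$ be toric varieties.
\begin{itemize}
\item[i)] The square
\[
\begin{array}{ccc}
\Map_*(X,Y)&\longrightarrow&\Map_*(X,Y_\Q)\\
\downarrow&&\downarrow\\
\Map_*(X(\C),Y(\C))&\longrightarrow&\Map_*(X(\C),Y_\Q(\C))
\end{array}
\]
is cartesian.
\item[ii)] The map $\Map_*^\varphi(X_\Q,Y_\Q)\to\Map_*^\varphi(X_\Q(\C),Y_\Q(\C))$ is an equivalence.
\end{itemize}
\end{prop}
\begin{proof}
Use the cofiber sequences $S(c-1,c)\to X_{j-1}\to X_j$ of Lemma \ref{toriccells}. For a map $f:X_j(\C)\to Y(\C)$, let $L_j(f)$ be its space of motivic lifts. The restriction of $f$ to the attaching sphere comes with a null-homotopy, so there is a fiber sequence
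\begin{equation}\label{lifts}
L_j(f)\longrightarrow L_{j-1}(f)\longrightarrow\Omega^{c-1}F^c(Y).
\end{equation}
The homotopy groups of the base are the $R_i^c(Y)$ with $i\geq c-1$. (For $c=1$ the base is connected, since $R^1_0(Y)$ is divisible and finitely generated.) By Theorem \ref{comparison} with $\lambda=N$, each $\varphi_N$ acts invertibly on these groups. So $\Omega^{c-1}F^c(Y)\to\Omega^{c-1}F^c(Y_\Q)$ is an equivalence, and (i) follows by induction on $j$.

For (ii), we need the action of Frobenius on the source. By (M4), the self-map $\varphi_N$ of $S(i,c)$ is $N^c$ times the identity if $i\geq2$ or $(i,c)=(1,2)$. For $(i,c)=(1,1)$ the same holds up to an element of order at most $2$. Indeed, $\bpi_1\pone$ is the central extension of $\gm$ by $\K_2$ given by the symbol \cite[Theorem 7.29]{Morel}, so the difference is a multiple of $[t][-1]$.

There is a version of \eqref{lifts} for equivariant maps to $Y_\Q$. Its base is the homotopy equalizer of two self-maps of $\Omega^{c-1}F^c(Y_\Q)$, one induced by the target and one by the source. On homotopy groups these are $\varphi$ and $\lambda^c$. Their difference is invertible by Theorem \ref{comparison}, so the equalizer is contractible. By induction,
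\[
\Map_*^\varphi(X,Y_\Q)\simeq\Map_*^\varphi(X(\C),Y_\Q(\C)).
\]

It remains to replace $X$ by $X_\Q$. On complex points this is the universal property of rationalization. On the motivic side, consider the long exact sequence of $F^c(Y_\Q)$. By Theorem \ref{comparison}, it shows that the homotopy groups of $\Map_*(S(c-1,c),Y_\Q)$ are uniquely divisible. So precomposition with $\varphi_N$ is an equivalence on this space. By induction on cells, it is an equivalence on $\Map_*(X,Y_\Q)$. Hence $\Map_*(X_\Q,Y_\Q)\simeq\Map_*(X,Y_\Q)$.
\end{proof}

\subsubsection*{Motivic maps commute with Frobenius}
\begin{lem}\label{necessary}
The realization of a morphism $g:X\to Y$ of toric varieties in the $\aone$-homotopy category over $\C$ is Frobenius compatible.
\end{lem}
\begin{proof}
Cirici and Horel \cite{CH} lift the functor $V\mapsto\mathcal A(V)=C^*(V(\C);\Q)$, from smooth complex varieties to $E_\infty$-algebras, to a functor into graded $E_\infty$-algebras. The grading splits the weight filtration on cohomology. Forgetting the grading is conservative and preserves finite limits. So the lift is $\aone$-invariant, satisfies Nisnevich excision, and extends to compact motivic spaces. In particular, $g^*$ is a graded map.

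The algebras $\mathcal A(X)$ and $\mathcal A(Y)$ are concentrated in even weights. Let $\psi$ be the automorphism that multiplies weight $2w$ by $\lambda^w$. It commutes with $g^*$. We claim that $\psi\simeq\varphi^*$. The algebra $\mathcal A(X)$ is the limit of the augmented algebras $\mathcal A(U_\sigma)$ of the affine toric charts. Each of these is free on its $H^1$, which has weight $2$. The spaces of augmented maps between such algebras are discrete, and maps are determined by their effect on $H^1$. Both $\psi$ and $\varphi^*$ act on $H^1$ by $\lambda$. So they agree on the diagram, and hence on its limit. The same holds for $Y$.

Thus $g^*\varphi^*\simeq\varphi^*g^*$. By Sullivan's theory \cite{Sullivan}, this is the assertion of the lemma.
\end{proof}

\subsubsection*{Proofs of the main results}
\begin{proof}[Proof of Theorem \ref{main}]
Necessity in (i) and (ii) is Lemma \ref{necessary}. By base change, it is enough to prove sufficiency over $\overline\Q$.

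Let $f$ be Frobenius compatible. A choice of homotopy makes $f_\Q$ a point of $\Map_*^\varphi(X_\Q(\C),Y_\Q(\C))$. By Proposition \ref{square}(ii), it lifts to an equivariant map $h:X_\Q\to Y_\Q$. By Proposition \ref{square}(i), there is a map $g:X\to Y$ that realizes to $f$ and is compatible with $h$. This proves (i).

Suppose that $f$ is a homotopy equivalence. Proposition \ref{square}(ii) says that realization is fully faithful on rationalized toric varieties with their Frobenius. So $h$ is an equivalence. For any toric variety $Z$, the map $g$ induces a morphism from the cartesian square for $(Z,X)$ to the one for $(Z,Y)$. It is an equivalence at the other three corners, and so $\Map_*(Z,X)\to\Map_*(Z,Y)$ is an equivalence. Taking $Z=X$ and $Z=Y$ shows that $g$ is an $\aone$-weak equivalence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bott}]
For any $f$, the maps $f\varphi$ and $\varphi f$ agree on $H_2$. The remaining obstructions to a rational homotopy between them lie in the groups $H^m(X(\C);\pi_m(Y(\C))\otimes\Q)$ with $m\geq3$. These vanish, because $X(\C)$ has no odd cohomology. For a tower of projective bundles, the homotopy sequences show that the rational homotopy groups above degree $2$ lie in odd degrees.
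\end{proof}

\begin{rem}
The condition in Theorem \ref{main}(i) is not automatic. Let $Y$ be the blow-up of ${\mathbb P}^2$ at two torus-fixed points. The group $\pi_4(Y(\C))\otimes\Q$ is non-zero and is spanned by triple Whitehead products, on which $\varphi$ acts by $\lambda^3$. On the top cell of ${\mathbb P}^2$, it acts by $\lambda^2$. So if $\alpha\in\pi_4(Y(\C))$ has infinite order, the composite of the collapse ${\mathbb P}^2(\C)\to S^4$ with $\alpha$ is not motivic. We do not know whether there are homotopy equivalent toric varieties that admit no Frobenius compatible homotopy equivalence.
\end{rem}

\end{document}
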